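\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[normalem]{ulem}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\term}[1]{\emph{\uline{#1}}}

\title[Surface holonomy in every genus]{Gauge invariant surface holonomy in every genus and a Peter--Weyl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

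\begin{abstract}
Parzygnat showed that non-abelian holonomy along a sphere is well defined up to $\alpha$-conjugation and left other surfaces open. We give the optimal target for holonomy along closed oriented surfaces of every genus, for every Lie 2-group. Up to adding constant handles, a complete invariant is a monodromy group together with a class in an explicit Schur multiplier. If the crossed module has a finite cokernel of order $q$, this invariant is complete in each genus $g\ge 7q^2$. For compact 2-groups we prove a Peter--Weyl theorem: Wilson surfaces induced from 2-characters span a dense subspace of the continuous invariants. It holds in every positive genus if the group of 1-morphisms is connected, and for $g\ge7m^2$ if that group has $m$ components. Neither genus bound can be replaced by a constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background, motivation, and earlier work}

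Two facts describe what a connection can measure along a loop. Its holonomy is well defined exactly up to conjugation. If the structure group is compact, then by the Peter--Weyl theorem the Wilson loops span a dense subspace of the continuous invariants. This paper is about the analogues of both facts for closed surfaces.

Parallel transport along surfaces is described by the transport 2-functors of Schreiber and Waldorf \cite{SW}, whose structure 2-group is given by a crossed module $(H,G,\tau,\alpha)$. To obtain an element of $H$ from a closed surface, one has to cut the surface open and choose a gauge. Schreiber and Waldorf obtain an invariant in the reduced group $H/[G,H]$, which is trivial in many cases of interest, for instance when $H=SU(n)$. Parzygnat asked for the finest possible target. His gauge invariance theorem \cite[\S3.8]{Pa} states that holonomy along a thin homotopy class of \emph{spheres} is well defined in the orbit set $H/\alpha$, independently of the marking, the gauge, and the local trivialization. He leaves open whether this extends to other surfaces \cite[introduction to \S3]{Pa}.

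Several authors have studied positive genus. Faria Martins and Picken \cite{MP} define Wilson tori and point out that these may depend on the isotopy class of the parametrization. Zucchini \cite{Zu} determines how the holonomy of a flat 2-connection transforms in arbitrary genus. Recently, Ferreira Bastien \cite[\S3.5]{FB} described the 2-connections on a fixed surface, over a fixed flat $G/\tau(H)$-bundle, as a torsor over a group of coinvariants. What remains is to find out how much of this information survives a change of marking. That is a question about mapping class groups, and it does not arise for spheres.

For ordinary groups the question has a long history. Livingston \cite{Li} and Zimmermann \cite{Zi} classified epimorphisms from surface groups, up to stabilization, by second homology. Dunfield and Thurston \cite[\S6]{DT} showed that for a finite group no stabilization is needed in sufficiently large genus, by an argument which gives no bound. Pickrell and Xia \cite{PX} proved ergodicity on the components of the character variety of a connected compact group. We extend the first result to all 2-groups, make the second effective, and prove a topological version of the third for disconnected groups. Together these give the Peter--Weyl theorem.

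\subsection{Outline and main results}

In Section \ref{sec:inv}, we define holonomy in every genus and its class in a set $\cH(\fG)$, which takes the place of $H/\alpha$. That section mostly assembles known homotopy theory. In Section \ref{sec:complete}, we show that passing to $\cH(\fG)$ loses nothing, either stably or, for a finite cokernel, in an explicit range. Section \ref{sec:PW} treats compact 2-groups. Section \ref{sec:ex} contains monopoles and the examples which limit our theorems.

The results are as follows.
\begin{itemize}
\item Theorem \ref{thm:inv} extends Parzygnat's theorem to every genus $g$, with an optimal target $\cM_g(\fG)$. The set $H/\alpha$ itself works in positive genus only when $\alpha$ is trivial (Proposition \ref{prop:naive}). After a correction by commutators, it does work for all surfaces with trivial monodromy (Lemma \ref{lem:trivial}).
\item Theorem \ref{thm:stable} shows, for every Lie 2-group, that the class in $\cH(\fG)$ is the universal invariant that ignores constant handles.
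\item Theorem \ref{thm:finite} shows that $\cM_g(\fG)\cong\cH(\fG)$ if $G/\tau(H)$ has finite order $q$ and $g\ge7q^2$. We know of no earlier explicit bound for all finite groups, even when $H$ is trivial.
\item Theorem \ref{thm:PW} determines all continuous invariants when $G$ and $H$ are compact. They are the uniform limits of linear combinations of the Wilson surfaces (\ref{eq:W}). This holds for all $g\ge1$ if $G$ is connected, and for $g\ge7m^2$ if $G$ has $m$ components.
\item Proposition \ref{prop:sharp} shows that in the last two results the genus must grow at least logarithmically with $q$ or $m$. We do not determine the exact rate of growth.
\end{itemize}

\subsection{Notation and conventions}

Throughout, $\fG=(H,G,\tau,\alpha)$ is a crossed module of second countable Lie groups, and $\mathcal B\fG$ is its one-object 2-groupoid, as in \cite[\S3.1]{Pa}. We put
\[
K:=\ker\tau,\qquad Q:=G/\tau(H).
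\]
The group $K$ is central in $H$ and is a $Q$-module. The subgroup $[G,H]\le H$ is generated by the elements $\alpha_a(u)u^{-1}$. We write $|\fG|$ for the classifying space of the underlying \emph{discrete} crossed module. It has $\pi_1=Q$, $\pi_2=K$, and no higher homotopy groups. Identity components carry a superscript $0$.

Surfaces are closed and oriented, and they are connected except in Section \ref{sec:complete}. Diffeomorphisms preserve orientation. The standard surface $\Sigma_g$ has one vertex, $2g$ edges, and one 2-cell attached along
\[
w=[a_1,b_1]\cdots[a_g,b_g]\in\F,
\]
where $\F$ is free on the edges and $[a,b]=aba^{-1}b^{-1}$. We identify $x\in G^{2g}$ with a homomorphism $\F\to G$ and call the pairs $(x_{2i-1},x_{2i})$ its handles.

\section{Gauge invariant holonomy along closed surfaces}\label{sec:inv}

We first describe the group elements attached to a marked surface and the ways in which they can change. We then relate them to transport 2-functors and extract a computable invariant.

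\subsection{Holonomy data}

For $x\in G^{2g}$ and $u\in H^{2g}$, define $w_x(u)\in H$ by evaluating $w$ in $H\rtimes G$:
\[
w\big((u_1,x_1),\dots,(u_{2g},x_{2g})\big)=\big(w_x(u),w(x)\big).
\]

\begin{defn}\label{defn:data}
A \term{holonomy datum} of genus $g$ is an element of
\[
X_g(\fG):=\{(x,h)\in G^{2g}\times H\mid \tau(h)=w(x)\}.
\]
Let $\cM_g(\fG)$ be the quotient of this set by the following moves:
\begin{enumerate}[i)]
\item the \term{$H$-moves} $(x,h)\mapsto(\tau(u)x,\,w_x(u)h)$, for $u\in H^{2g}$;
\item the \term{conjugations} $(x,h)\mapsto(cxc^{-1},\alpha_c(h))$, for $c\in G$;
\item the \term{re-markings} $(x,h)\mapsto(x\circ\varphi,h)$, for automorphisms $\varphi$ of $\F$ that fix $w$.
\end{enumerate}
An \term{invariant} is a function on $X_g(\fG)$ that factors through $\cM_g(\fG)$.
\end{defn}

The $H$-moves form an action of $H^{2g}$, whose orbits are permuted by the other moves. Note that $\cM_0(\fG)=K/\alpha$.

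\begin{lem}\label{lem:maps}
Data modulo $H$-moves and conjugations correspond bijectively to homotopy classes of maps $\Sigma_g\to|\fG|$. The set $\cM_g(\fG)$ is the set of these homotopy classes modulo diffeomorphisms of $\Sigma_g$.
\end{lem}

\begin{proof}
The fundamental crossed module of the cell complex $\Sigma_g$ is free on its 2-cell, so its morphisms to $\fG$ are the data. Homotopies of such morphisms are composites of moves i) and ii). The first claim is therefore the homotopy classification theorem of \cite{BH}. A diffeomorphism can be isotoped to fix a disc. With the base point on the boundary of the disc, $x$ describes the map on the complement and $h$ describes it on the disc. By the Dehn--Nielsen--Baer theorem, the diffeomorphisms of the complement that fix its boundary induce exactly the automorphisms of $\F$ that fix $w$.
\end{proof}

We will need the following standard calculation twice.

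\begin{lem}\label{lem:fox}
If $G$ acts on an abelian group $A$, the homomorphism $w_x:A^{2g}\to A$ has image $\sum_i(x_i-1)A$.
\end{lem}

\begin{proof}
The image vanishes in the coinvariants. Conversely, let $\xi$ be a character of the discrete group $A$ that kills the image. The first handle $(a,b)$ contributes $(1-aba^{-1})u_1+(a-[a,b])u_2$. Hence $\xi$ is fixed by $aba^{-1}$ and by $ab$, and so by $a$ and $b$. The same reasoning now applies to the next handle. Thus every $x_i$ fixes $\xi$.
\end{proof}

\subsection{Markings, transport, and gauge invariance}

Let $F$ be a transport 2-functor on a manifold $M$ whose structure 2-functor $\mathcal B\fG\to T$ is full and faithful. A choice of transport extraction \cite[\S3.8]{Pa} replaces $F$ by a weak 2-functor $\mathcal P_2(M)\to\mathcal B\fG$ on the thin path 2-groupoid. Another extraction, or an equivalent $F$, gives a pseudonaturally equivalent result. We denote this result by $F$ as well.

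\begin{defn}
A \term{marking} of a surface $\Sigma$ of genus $g$ consists of a point, smooth loops $\gamma_1,\dots,\gamma_{2g}$ at that point, and a bigon $D:\mathrm{id}\Rightarrow w(\gamma)$, such that the induced map $\Sigma_g\to\Sigma$ is an orientation-preserving homotopy equivalence. For a smooth map $f:\Sigma\to M$, put $x_i:=F(f\circ\gamma_i)$. The unitor and compositors of $F$ turn $F(f\circ D)$ into a 2-morphism $e\Rightarrow w(x)$, whose $H$-component we call $h$. The \term{holonomy} $\hol^F(f)$ is the class of $(x,h)$ in $\cM_g(\fG)$.
\end{defn}

A thin homotopy is a smooth map $\Sigma\times[0,1]\to M$ of rank at most two that is stationary near both ends.

\begin{thm}\label{thm:inv}
Let $\fG$ be any Lie crossed module and let $g\ge0$.
\begin{enumerate}[i)]
\item The holonomy $\hol^F(f)$ does not depend on the marking, on the extraction, or on the choice of $F$ in its equivalence class. It is unchanged by thin homotopies and reparametrizations of $f$.
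\item The target is optimal. For $T=\mathcal B\fG$, every datum occurs, and two surfaces have the same holonomy if and only if the pulled back transport 2-functors are equivalent after a diffeomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Pi_2$ denote the 2-groupoid of points, thin paths, and homotopy classes of bigons. It models the homotopy 2-type. We use the fact that equivalence classes of weak 2-functors between 2-groupoids correspond to homotopy classes of maps between their nerves \cite{No}.

Every smooth map into $\Sigma$ has rank at most two, so $\mathcal P_2(\Sigma)=\Pi_2(\Sigma)$. Thus the equivalence class of $f^*F$ determines a homotopy class $\Sigma\to|\fG|$. Its composite with the marking $\Sigma_g\to\Sigma$ is represented by $(x,h)$, since over the free group $\F$ the compositors identify the restricted 2-functor with the strict one defined by this datum. Two markings differ up to homotopy by a diffeomorphism, so Lemma \ref{lem:maps} applies. Finally, the pullback of $F$ along a thin homotopy factors through $\Pi_2(\Sigma\times[0,1])$, because homotopies of bigons become thin in $M$. The two ends therefore give homotopic maps to $|\fG|$. This proves i).

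The same correspondence proves ii) for abstract 2-functors on $\Pi_2(\Sigma)$. Within a homotopy class every datum occurs, since a 2-functor can be altered by a pseudonatural equivalence with prescribed components at the base point and on the loops $\gamma_i$. It remains to see that smoothness is automatic. On each member of a good cover of $\Sigma$, a 2-functor on $\Pi_2(\Sigma)$ is equivalent to the constant one. Use these equivalences as local trivializations. The transition data, read as functors on the path groupoids of the overlaps \cite[\S3.4]{Pa}, are homotopy invariant and hence isomorphic to constant functors. Natural transformations between constant functors are locally constant. So the descent object is smooth, and the same holds for the descent morphism of any pseudonatural equivalence.
\end{proof}

\subsection{A replacement for $\alpha$-conjugacy classes}

The element $h$ alone cannot give a common refinement of the invariants of \cite{Pa} and \cite{SW}.

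\begin{prop}\label{prop:naive}
For a fixed $g\ge1$, the class of $h$ in $H/\alpha$ is an invariant if and only if $\alpha$ is trivial. A function of $h$ that is an invariant in every genus depends only on the image of $h$ in $H/[G,H]$.
\end{prop}

\begin{proof}
If the first handle is $(a,e)$, the $H$-move with $u$ in the second position multiplies $h$ by $\alpha_a(u)u^{-1}$. Take $h=e$ and let all other handles be trivial. The $\alpha$-orbit of $e$ is a point, so invariance forces $\alpha_a(u)=u$. Conversely, if $\alpha$ is trivial then $H$ is abelian and $w_x(u)=e$. For the last claim, note that a handle $(a,e)$ can be placed in front of any datum.
\end{proof}

We therefore keep some information about $x$. Let $\hat G$ be the free group on the set $G$. It acts diagonally on the fibre product $\hat H:=H\times_G\hat G$. Put
\begin{equation}\label{eq:hopf}
H_2(\fG):=\frac{\{(h,y)\in\hat H\mid y\in[\hat G,\hat G]\}}{[\hat G,\hat H]}.
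\end{equation}
This is the Hopf formula for $H_2(|\fG|;\Z)$; compare \cite{El}. Indeed, $\hat H\to\hat G$ is a crossed module weakly equivalent to $\fG$. The relative Hurewicz theorem gives $H_2(|\fG|,B\hat G)=\hat H/[\hat G,\hat H]$, and $H_2(B\hat G)=0$. The surface defined by $(x,h)$ has fundamental class $[h,w(\hat x)]$, where $\hat x$ is any lift of $x$.

For $\Gamma\le Q$, let $G_\Gamma\le G$ be its preimage and let $\fG_\Gamma:=(H,G_\Gamma,\tau,\alpha)$. Writing $K_\Gamma$ for the coinvariants, Hopf's exact sequence reads
\begin{equation}\label{eq:seq}
H_3(\Gamma)\longrightarrow K_\Gamma\longrightarrow H_2(\fG_\Gamma)\longrightarrow H_2(\Gamma)\longrightarrow0.
\end{equation}

\begin{defn}\label{defn:class}
Let $\cH(\fG)$ be the set of pairs $(\Gamma,z)$, with $\Gamma\le Q$ finitely generated and $z\in H_2(\fG_\Gamma)$, modulo conjugation by $G$. The \term{monodromy group} of $(x,h)$ is the subgroup $\Gamma\le Q$ generated by the images of the $x_i$. Its \term{holonomy class} is
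\[
\cl(x,h):=\big(\Gamma,[h,w(\hat x)]\big)\in\cH(\fG).
\]
\end{defn}

By Lemma \ref{lem:maps} applied to $\fG_\Gamma$, this defines a map $\cl:\cM_g(\fG)\to\cH(\fG)$. Projecting (\ref{eq:hopf}) to the first factor recovers the reduced holonomy. The next lemma recovers the $\alpha$-conjugacy classes. It applies, for example, to all surfaces in a simply connected manifold, because transport along loops induces a homomorphism $\pi_1(M)\to Q$.

\begin{lem}\label{lem:trivial}
In every genus, data with trivial monodromy group are classified by
\begin{equation}\label{eq:flux}
w(\tilde x)^{-1}h\in K/\alpha,\qquad\text{where }\tilde x\in H^{2g}\text{ and }\tau(\tilde x)=x.
\end{equation}
If $\tau$ is surjective, then $\cM_g(\fG)\cong\cH(\fG)\cong K$ for all $g$.
\end{lem}

\begin{proof}
The Peiffer identity gives $w_x(u)=w(u\tilde x)w(\tilde x)^{-1}$. Taking $u_i=\tilde x_i^{-1}$ turns $(x,h)$ into $(e,\dots,e;w(\tilde x)^{-1}h)$. By (\ref{eq:seq}), $H_2(\fG_{\{e\}})=K$, so $\cl$ distinguishes the $\alpha$-orbits. If $\tau$ is surjective, $G$ acts trivially on $K$.
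\end{proof}

\section{Completeness of the holonomy class}\label{sec:complete}

Homologous surfaces are bordant, and a bordism can be traded for a diffeomorphism if there are enough spare handles. This is the idea of \cite{Li} and \cite[\S6]{DT}, and of Kreck's stable classification of manifolds \cite{Kr}. We first record that the number of handles needed is controlled by the level surfaces of the bordism. We then construct bordisms whose level surfaces have small genus.

\subsection{Tubes and stabilization}

Let $Y$ be a connected CW complex whose fundamental group has $d$ generators. A surface over $Y$ is a possibly disconnected or empty surface with a map to $Y$, considered up to homotopy and diffeomorphism. Its genus is the sum of the genera of its components.

\begin{defn}
A surface over $Y$ is \term{full} if it is connected and its fundamental group surjects onto $\pi_1(Y)$. Its \term{stabilization} is its connected sum with a torus mapped to a point. To attach a \term{tube} is to remove two discs on which the map is constant and glue in a cylinder that is mapped along a path in $Y$. We write $\Sigma\sim_n\Sigma'$ if the two are related by adding and removing tubes and null-homotopic spheres, through surfaces of genus at most $n$.
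\end{defn}

Removing a tube is compression along a simple closed curve that is null-homotopic in $Y$. It never increases the genus. On data, stabilization adds a handle $(e,e)$.

Sliding a foot of a tube around a loop in the rest of the surface changes its path by the image of that loop. This gives the following observation.
\begin{quote}
$(*)$ If one foot of a tube is attached to a full component, the result depends only on which component carries the other foot. If both feet are on the same full component, the result is its stabilization.
\end{quote}

\begin{lem}\label{lem:reservoir}
If $\Sigma$ and $\Sigma'$ are full and $\Sigma\sim_n\Sigma'$, then they agree after stabilization to genus $n+d$.
\end{lem}

\begin{proof}
Let $R$ be a constant sphere with $d$ tubes attached along generators of $\pi_1(Y)$. For any surface $\Sigma$ of genus at most $n$, form $\Sigma^R$ by joining each component to $R$ with a tube and stabilizing to genus $n+d$. This is well defined by $(*)$. Adding a null-homotopic sphere to $\Sigma$ does not change $\Sigma^R$. A tube within one component of $\Sigma$ takes the place of one stabilization, by $(*)$. A tube between components $\Sigma_1$ and $\Sigma_2$ joins $\Sigma_2$ to the full surface $R\#\Sigma_1$, so by $(*)$ it takes the place of the tube from $\Sigma_2$ to $R$. Hence $\Sigma^R$ depends only on the $\sim_n$-class. If $\Sigma$ is full, then $R\#\Sigma$ arises from $\Sigma$ by attaching $d$ tubes, so $\Sigma^R$ is an iterated stabilization of $\Sigma$.
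\end{proof}

\begin{thm}\label{thm:stable}
For every Lie crossed module, $\cl$ induces a bijection
\[
\varinjlim_g\cM_g(\fG)\cong\cH(\fG).
\]
Thus every family of invariants that ignores constant handles factors uniquely through the holonomy class.
\end{thm}

\begin{proof}
Let $Y=|\fG_\Gamma|$. Data with monodromy group $\Gamma$ describe the full surfaces over $Y$, and the oriented bordism group of $Y$ in dimension two is $H_2(Y)$. Every homology class is thus represented by a surface, which becomes full when joined to $R$. Two homologous full surfaces are bordant over $Y$. A handle decomposition of the bordism gives $\Sigma\sim_n\Sigma'$ for some $n$, and Lemma \ref{lem:reservoir} applies.
\end{proof}

\subsection{An explicit stable range}

\begin{lem}\label{lem:destab}
If $\pi_1(Y)$ has finite order $q$, every full surface is an iterated stabilization of a full surface of genus at most $2q$.
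\end{lem}

\begin{proof}
Suppose that the genus is at least $2q$. Some set of at most $\log_2q$ handles generates $\pi_1(Y)$. Move these to the front, which only conjugates the others. At least $q$ handles remain. By the pigeonhole principle, a product $a_ia_{i+1}\cdots a_j$ over consecutive remaining handles is trivial in $\pi_1(Y)$. It is represented by a band sum of the curves $a_i,\dots,a_j$, which is a non-separating simple closed curve away from the generating handles. Compression along it gives a full surface. By $(*)$, the original surface is its stabilization. Repeat.
\end{proof}

Now let $\Gamma\le Q$ have finite order $q$. We choose a convenient model for $|\fG_\Gamma|$. Let $Y_0$ be the 2-skeleton of the unnormalized bar construction on $\Gamma$. It has one vertex, $q$ edges, and $q^2$ triangles. Map it to $|\fG_\Gamma|$ so as to induce the identity on $\pi_1$. Wedge on a sphere for each $k\in K$, mapped by $k$, and attach 3-cells that impose on these spheres the relations of the $\Gamma$-module $K$. For each 3-simplex of the bar construction, attach a 3-cell that identifies its boundary with the sphere representing its image in $K$. Call the result $Y$.

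The boundaries of the 3-simplices generate the module $\pi_2(Y_0)$. So $Y\to|\fG_\Gamma|$ is an isomorphism on $\pi_1$ and $\pi_2$, and hence a bijection on $H_2$ and on homotopy classes of surfaces.

Call a surface over $Y$ \emph{normal} if finitely many disjoint discs are mapped to 2-cells by their characteristic maps and the rest is mapped to the 1-skeleton. It then defines a cellular cycle. We refer to the discs over $Y_0$ as its triangles, and write $\|z\|$ for the $\ell^1$-norm of the part of a chain $z$ that lies in $Y_0$. Each 3-cell of $Y$ is attached along a normal sphere with at most four triangles.

\begin{lem}\label{lem:reduce}
Let $\Sigma$ be a normal surface with $t$ triangles, genus at most $n$, and cycle $z$, where $n\ge t/2+1$. Then $\Sigma\sim_n\Sigma'$ for a normal surface $\Sigma'$ with cycle $z$, exactly $\|z\|$ triangles, and genus at most $\|z\|/2$. If $z=0$, then $\Sigma\sim_n\varnothing$.
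\end{lem}

\begin{proof}
We first compress to genus at most $t/2$ without changing the discs. Outside the discs, make the map transverse to the midpoints of the edges. Their preimage consists of circles and of $3t/2$ arcs ending on triangles. Any closed curve that misses the discs and this preimage is null-homotopic in the 1-skeleton, and so is each circle. Compress along the circles and along the boundary of a regular neighborhood of the triangles and arcs. Components without triangles can then be compressed to spheres. Each other component contains a trivalent graph with $t'\ge2$ vertices whose complementary regions are discs. By Euler's formula its genus is at most $(t'+2)/4\le t'/2$.

If two discs cover the same 2-cell with opposite orientations, join their centers by a constant tube. The resulting annulus can be pushed into the 1-skeleton. This removes both discs and raises the genus by at most one. Alternate this step with the compressions above until no such pair remains. If $z=0$, we are left with spheres mapped to a graph, and these are null-homotopic.
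\end{proof}

The remaining ingredient is the Steinitz lemma \cite{GS}: \emph{vectors of norm at most one in a $D$-dimensional normed space, with sum zero, can be ordered so that all partial sums have norm at most $D$.}

\begin{thm}\label{thm:finite}
If $Q$ is finite and $g\ge7|Q|^2$, then $\cl:\cM_g(\fG)\to\cH(\fG)$ is a bijection.
\end{thm}

\begin{proof}
Surjectivity follows from Theorem \ref{thm:stable} and Lemma \ref{lem:destab}. For injectivity, fix $\Gamma\le Q$ of order $q$ and two homologous full surfaces of genus $g$ over $Y$. By Lemma \ref{lem:trivial} we may assume $q\ge2$. By Lemma \ref{lem:destab} they are stabilizations of full surfaces $\Sigma$ and $\Sigma'$ of genus at most $2q$.

Both have normal forms with at most $8q$ triangles. Indeed, coning the standard polygon from its center gives a map to $Y_0$ with one triangle for each side. It agrees with the given map on the sides, and the difference on the interior is corrected by inserting one sphere. Let $z$ and $z'$ be the resulting cycles.

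Write $z'-z=v_1+\dots+v_r$, where each $v_i$ is plus or minus the boundary of a 3-cell. Then $\|v_i\|\le4$. The vectors $v_i-(z'-z)/r$ have sum zero, and their parts in $Y_0$ have norm at most $8$ in a space of dimension $q^2$. By the Steinitz lemma we can order them so that, for all $j$,
\[
\|z+v_1+\dots+v_j\|\le\Big\|\Big(1-\frac jr\Big)z+\frac jr z'\Big\|+8q^2\le8q+8q^2.
\]
Starting from $\Sigma$, add the attaching spheres in this order, and apply Lemma \ref{lem:reduce} after each one. No surface along the way has more than $8q^2+8q+4$ triangles. Thus
\[
\Sigma\sim_n\Sigma'',\qquad n:=4q^2+4q+3,
\]
where $\Sigma''$ has cycle $z'$, at most $8q$ triangles, and genus at most $4q$.

Let $-\Sigma'$ denote $\Sigma'$ with the opposite orientation. In $\Sigma''\sqcup(-\Sigma')\sqcup\Sigma'$, either the first two or the last two terms can be removed by Lemma \ref{lem:reduce}. Each of these pairs has at most $16q$ triangles, so the total genus stays at most $(8q+1)+4q\le n$. Hence $\Sigma\sim_n\Sigma'$. Since $\Gamma$ has $d\le\log_2q$ generators and $n+\log_2q\le7q^2\le g$, Lemma \ref{lem:reservoir} completes the proof.
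\end{proof}

\section{Wilson surfaces for compact 2-groups}\label{sec:PW}

When $Q$ has positive dimension, the monodromy group varies discontinuously, and it is natural to ask for the continuous complex-valued invariants. We first construct a supply of them. We then show that continuous invariants cannot detect deformations of flat $Q$-bundles, which reduces the problem to a finite cokernel.

\subsection{2-characters and Wilson surfaces}

\begin{defn}\label{defn:W}
Let $L\le G$ be a subgroup of finite index that contains $\tau(H)$. A \term{2-character} on $L$ consists of a central extension of Lie groups $U(1)\to E\to L$ and an $L$-equivariant smooth homomorphism $\lambda:H\to E$ that lifts $\tau$. For a datum with $x\in L^{2g}$, choose a lift $\tilde x\in E^{2g}$ and put $\theta(x,h):=w(\tilde x)^{-1}\lambda(h)\in U(1)$. The associated \term{Wilson surface} is
\begin{equation}\label{eq:W}
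W(x,h):=\sum_{\substack{cL\in G/L\\ c^{-1}xc\in L^{2g}}}\theta\big(c^{-1}xc,\alpha_{c^{-1}}(h)\big).
\end{equation}
\end{defn}

This is modeled on an induced character, in line with the description of 2-representations in \cite{Eg}. Equivariance gives $w(\lambda(u)\tilde x)=\lambda(w_x(u))w(\tilde x)$, from which it follows that $W$ is a continuous invariant. It ignores constant handles.

The span of the Wilson surfaces contains $1$ and is closed under complex conjugation. It is also closed under products. To see this, decompose $G/L\times G/L'$ into $G$-orbits, and on each stabilizer take the Baer product of the two restricted extensions.

\begin{lem}\label{lem:separate}
If $Q$ is finite, Wilson surfaces separate data with different holonomy classes.
\end{lem}

\begin{proof}
Fix $\Gamma\le Q$ and put $L=G_\Gamma$. Call a character $\theta$ of $H_2(\fG_\Gamma)$ admissible if its pullback to $K$ is continuous. The kernel of $K\to K_\Gamma$ is contained in the kernel of the norm map and contains the identity component of the latter, so it is closed. Since $H_3(\Gamma)$ is finite, the kernel of $K\to H_2(\fG_\Gamma)$ is closed too. By (\ref{eq:seq}) and the divisibility of $U(1)$, admissible characters separate points.

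Each admissible $\theta$ comes from a 2-character. Form $\hat L$ and $\hat H$ as in (\ref{eq:hopf}) for $\fG_\Gamma$, extend $\theta$ to the abelian group $\hat H/[\hat L,\hat H]$, and put
\[
E:=\frac{\hat L\times U(1)}{\{(r,\theta(e,r))\mid r\in\ker(\hat L\to L)\}},\qquad
\lambda(h):=[y,\theta(h,y)]\quad\text{for }(h,y)\in\hat H.
\]
Then $\lambda$ is a well-defined equivariant homomorphism, and $w(\tilde x)^{-1}\lambda(h)=\theta(h,w(\hat x))$. The normal subgroup $\lambda(H)U(1)\cong(H\times U(1))/K$ is a Lie group of finite index in $E$, on which $E$ acts through $\alpha$. This makes $E$ a Lie extension of $L$ and $\lambda$ smooth.

Suppose that no Wilson surface separates $(\Gamma,z)$ from $(\Gamma',z')$. Trivial 2-characters count fixed points on $Q/\Gamma$ and $Q/\Gamma'$, so each subgroup is conjugate into the other. We may therefore assume $\Gamma=\Gamma'$. Now (\ref{eq:W}) gives $\sum_c\theta(c^{-1}z)=\sum_c\theta(c^{-1}z')$ for all admissible $\theta$, where $c$ runs over coset representatives of $L$ in its normalizer. Evaluations at distinct points are distinct characters of the group of admissible $\theta$, and so they are linearly independent. Hence $z'=c^{-1}z$ for some $c$.
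\end{proof}

\subsection{Continuous invariants of flat bundles}

In this subsection $Q$ is any compact Lie group, $U:=Q^0$, and the Lie algebra $\fq$ carries a $Q$-invariant inner product. Put $\pi:=\pi_1(\Sigma_g)$ and $R_g(Q):=\mathrm{Hom}(\pi,Q)$. We use four known facts.
\begin{enumerate}[(F1)]
\item If $S$ is compact, connected, and simply connected, and $g\ge1$, then $w:S^{2g}\to S$ is surjective \cite{Gt} and has connected fibres \cite[Theorem 7.2]{AMM}.
\item Each component of $R_g(Q)$ has an open, dense, connected subset with a single orbit type for conjugation by $U$. Indeed, a neighborhood of $R_g(Q)$ in $Q^{2g}$ is a Hamiltonian $U$-space with moment map $\log w$ \cite{AMM}. The construction uses only the invariant inner product. The claim is then the principal stratum theorem \cite[Theorem 5.9 and Remark 5.10]{SL}.
\item If $Q$ is connected and $g\ge2$, the mapping class group is ergodic on each component of $R_g(Q)/Q$, for the symplectic measure \cite{PX}.
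\item The Lie algebra of $\overline{[Q,Q]}$ is the orthogonal complement of the fixed subspace $\fq^Q$. Indeed, this is the Lie algebra of the closed subgroup $[Q,U]$. The quotient $Q/[Q,U]$ has center of finite index, so its commutator subgroup is finite by Schur's theorem.
\end{enumerate}
The passage from Dehn twists to twist flows in the next proof follows Goldman and Xia \cite{GX}. A trivial handle is what lets us show that these flows span.

\begin{prop}\label{prop:constant}
Let $\phi$ be a continuous function on $R_g(Q)$ that is invariant under re-markings and under conjugation by $U$. Let $C$ be a component of $R_g(Q)$. Then $\phi$ is constant on $C$ in each of the following cases:
\begin{enumerate}[i)]
\item $Q$ is connected and $g\ge1$;
\item the first four handles of the points of $C$ lie in $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Case i) follows from (F2) and (F3) if $g\ge2$. For $g=1$, write the closed group generated by a commuting pair as a product of a torus $T$ and a finite group of order $n$. The pair becomes $(a_0s,b_0t)$ with $s,t\in T$. The $n$th powers of the two Dehn twists replace $(s,t)$ by $(s,ts^n)$ and by $(st^n,t)$. Topological generators are dense in $T$, so $\phi(a_0s,b_0t)$ is independent of $s$ and $t$. Homomorphisms from finite groups to $Q$ fall into countably many conjugacy classes. Hence $\phi$ takes countably many values and is constant on $C$.

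We prove ii) in four steps. Replacing $Q$ by an open subgroup, we may assume that the points of $C$ surject onto $Q/U$.

\emph{Step 1: a base point.} Choose $t_1,t_2$ generating a dense subgroup of $U$. Lift the first four handles to the universal cover of $U$. By (F1), $C$ contains a point $\rho_0$ whose first three handles are $(e,e)$, $(t_1,e)$, and $(t_2,e)$. Its image is dense in $Q$. Let $C^*\subset C$ be the set of points whose stabilizer in $U$ is $U\cap Z(Q)$. It is open and contains $\rho_0$, so it is dense and connected by (F2). The image of $dw$ is the orthogonal complement of the Lie algebra of the stabilizer (Lemma \ref{lem:fox}). By (F4), $C^*$ is therefore a real analytic manifold, with tangent spaces $Z^1(\pi;\fq)$.

\emph{Step 2: twist flows.} Let $r$ be the rank of $U$. For $t\in U$, put
\[
p_t(s):=\frac{\det(s-\Ad_t)}{(s-1)^r},\qquad \Lambda(t):=p_t(\Ad_t).
\]
The operator $\Lambda(t)$ is polynomial in $t$. It vanishes for singular $t$. For regular $t$ it is a nonzero multiple of the orthogonal projection onto the Cartan subalgebra fixed by $t$. Every vector lies in a Cartan subalgebra, so
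\begin{equation}\label{eq:Lambda}
\Lambda(t)v=0\text{ for all }t\in U\quad\Longrightarrow\quad v=0.
\end{equation}

Let $c\in\pi$ be a non-separating simple loop with $\rho_0(c)\in U$. Complete it to a standard generating system with first handle $(c,d)$. For $v\in\fq$, consider the flow
\begin{equation}\label{eq:twist}
\rho(d)\longmapsto\rho(d)\exp\big(s\Lambda(\rho(c))v\big),\qquad s\in\R,
\end{equation}
which fixes the other generators. If $\rho(c)$ topologically generates a maximal torus, then $\phi$ is constant along this flow line, since it is invariant under $d\mapsto dc$. Call $c$ \emph{good} if this happens for some $\rho\in C^*$. The elements of $U$ that fail to generate a maximal torus are the zeros of countably many virtual characters $\prod_\sigma(\sigma\mu-1)$. Here $\mu$ is a nontrivial character of the torus and $\sigma$ runs over the Weyl group. By analyticity and Baire's theorem, for good $c$ the required $\rho$ are dense in $C^*$. Hence $\phi$ is invariant under (\ref{eq:twist}) on all of $C$.

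\emph{Step 3: the flows span at $\rho_0$.} Infinitesimal conjugations give the coboundaries. The cup product on $H^1(\pi;\fq)$ is nondegenerate, and it pairs a cocycle $u$ with the vector field of (\ref{eq:twist}) to give $\pm\langle u(c),\Lambda(\rho_0(c))v\rangle$ \cite{Go}. We must therefore show that $u$ is a coboundary if
\begin{equation}\label{eq:orth}
\Lambda(\rho_0(c))u(c)=0\quad\text{for all good }c.
\end{equation}

Let $(a,b)$ be the first handle, on which $\rho_0$ is trivial. Let $\gamma$ be a word in the other handles with $\rho_0(\gamma)\in U$. Regard $a$ as the meridian of a tube, with the base point at one foot, and slide the other foot along $\gamma$. This produces a handle $(a,b_\gamma)$ in which $b_\gamma$ equals $\gamma b$ modulo the normal closure of $a$. Both $b_\gamma$ and $b_\gamma a$ are good. Indeed, changing the first handle of $\rho_0$ to $(e,t)$ stays within $C^*$ and gives both loops the arbitrary value $\rho_0(\gamma)t\in U$.

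Subtracting the two instances of (\ref{eq:orth}) gives $\Lambda(\rho_0(\gamma))u(a)=0$. The elements $\rho_0(\gamma)$ are dense in $U$, so $u(a)=0$ by (\ref{eq:Lambda}). Symmetrically, $u(b)=0$. Thus the homomorphism $(u,\rho_0):\pi\to\fq\rtimes Q$ kills $a$ and $b$, and (\ref{eq:orth}) for $b_\gamma$ gives
\[
\Lambda(\rho_0(\gamma))u(\gamma)=0\quad\text{for all }\gamma\in\rho_0^{-1}(U).
\]

Let $Z$ be the real Zariski closure of the image of $\rho_0^{-1}(U)$ in $\fq\rtimes U$. Then $\Lambda(t)v=0$ for all $(v,t)\in Z$. The image of $Z$ in $U$ is closed and dense, so it is $U$. If $(v,e)\in Z$, multiplying it by an element over $t$ shows that $\Lambda(t)v=0$ for every $t$, and so $v=0$. Hence $Z\cong U$ is compact. It follows that $u$ is bounded on a subgroup of finite index, and therefore on $\pi$. A bounded cocycle is a coboundary.

\emph{Step 4: conclusion.} Finitely many analytic vector fields whose flows preserve $\phi$ span the tangent space at $\rho_0$. They span outside a proper analytic subset of $C^*$, and wherever they span, $\phi$ is locally constant. In a convex analytic chart, a segment that starts outside this subset meets it in finitely many points. By continuity, $\phi$ is constant on the chart. It is therefore constant on $C^*$ and on its closure $C$.
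\end{proof}

\subsection{Adjoining the universal cover}

Suppose now that $G$ and $H$ are compact. Let $p:\tilde G\to G^0$ be the universal cover. We write $\tilde G=S\times V$, with $S$ compact and $V$ a vector group. The conjugation action of $G$ lifts to $\tilde G$ and preserves both factors, and $G^0$ acts trivially on $V$. For connected $G$, the crossed module $\tilde G\to G$ is the universal covering 2-group of \cite[\S4]{Pa}. We combine it with $\fG$ by means of Brown's coproduct \cite{Br}.

\begin{defn}\label{defn:plus}
Let $P$ be the smallest closed normal subgroup of $H\rtimes\tilde G$ that contains all elements $hvh^{-1}(\tau(h)\cdot v)^{-1}$, with $h\in H$ and $v\in\tilde G$. The \term{covering enlargement} $\fG^+$ of $\fG$ is
\[
H^+:=(H\rtimes\tilde G)/P\longrightarrow G,\qquad hv\longmapsto\tau(h)p(v),
\]
with the diagonal action of $G$.
\end{defn}

The relations are exactly the Peiffer identities that do not already hold, so $\fG^+$ is a Lie crossed module. It receives a morphism from $\fG$, and its cokernel $G/G^0\tau(H)$ is finite. The group $P$ is connected, since each generator is joined to $e$ by moving $v$ to $e$. Its projection to $V$ lies in the span of the subspaces $(\tau(h)-1)V$.

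\begin{thm}\label{thm:PW}
Let $G$ and $H$ be compact, and let $m$ be the number of components of $G$. Suppose that $g\ge7m^2$, or that $m=1$ and $g\ge1$. For two data of genus $g$, the following are equivalent:
\begin{enumerate}[i)]
\item all continuous invariants agree on them;
\item all Wilson surfaces agree on them;
\item they have the same holonomy class in $\cH(\fG^+)$.
\end{enumerate}
The Wilson surfaces span a uniformly dense subspace of the continuous invariants.
\end{thm}

\begin{proof}
The space $X_g(\fG)$ is compact, so the last claim follows from the equivalence of i) and ii) by the Stone--Weierstrass theorem. Clearly i) implies ii). Since 2-characters of $\fG^+$ restrict to $\fG$, Lemma \ref{lem:separate} shows that ii) implies iii). Assume that $(x,h)$ and $(x',h')$ satisfy iii). We join them by a connected family, up to moves, and show that continuous invariants are constant on that family.

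\emph{Step 1: normalization.} Let $L$ be the group generated by $G^0$ and the $x_i$. If $m=1$, then $L=G$. If $m\ge2$, apply Lemma \ref{lem:destab} to the image of $x$ in $G/G^0\tau(H)$. After a re-marking, the first $g-2m\ge4+\log_2m$ handles lie in $G^0\tau(H)$. By an $H$-move we put the first four of them in $G^0$, and make the others generate $G^0\tau(H)$ modulo $G^0$. In both cases we now have $\tau(H)\subset L$.

The two data are equal in $\cM_g(\fG^+)$, by Theorem \ref{thm:finite}, or by Lemma \ref{lem:trivial} if $m=1$. After re-marking and conjugating $(x',h')$, they differ by an $H^+$-move. Every element of $H^+$ is the product of an element of $H$ and an element of $\tilde G$. So after a further $H$-move on $(x',h')$, there is a $v\in\tilde G^{2g}$ such that
\begin{equation}\label{eq:v}
x'=p(v)x,\qquad h'=w_x(v)h\ \text{ in }H^+.
\end{equation}

\emph{Step 2: a connected family.} Put
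\[
\mathcal U:=\{(v,k)\in\tilde G^{2g}\times H\mid k^{-1}w_x(v)\in P\}.
\]
It maps to $X_g(\fG)$ by $(v,k)\mapsto(p(v)x,kh)$, and by (\ref{eq:v}) the image contains both data. We claim that $\mathcal U$ is connected. It is the fibre product of $w_x:\tilde G^{2g}\to\tilde G$ with the projection $P\to\tilde G$.

On the factor $V$, the map $w_x$ is linear. Since $\tau(H)\subset L$, Lemma \ref{lem:fox} shows that its image contains the projection of $P$. On the factor $S$, it has the form
\[
w_x(v)=[v_1\tilde x_1,v_2\tilde x_2]\;c(v_3,\dots,v_{2g})\;[\tilde x_1,\tilde x_2]^{-1},
\]
where $\tilde x_1,\tilde x_2\in\tilde G$ lift the first handle and $c$ is continuous. By (F1), each fibre of this map projects onto $S^{2g-2}$ with connected fibres. Being compact, it is connected. Thus $\mathcal U$ is the product of a vector space and a space that maps properly onto $P$ with connected fibres. Since $P$ is connected, so is $\mathcal U$.

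\emph{Step 3: Fourier decomposition.} Let $\phi$ be a continuous invariant. For a character $\chi$ of the compact abelian group $K$, put
\[
\phi_\chi(y,l):=\int_K\phi(y,\kappa l)\,\overline{\chi(\kappa)}\,d\kappa,\qquad (y,l)\in X_g(\fG).
\]
It suffices to show that each $\phi_\chi$ agrees on our two data. The function $\phi_\chi$ is invariant under $H$-moves and re-markings. It is also invariant under conjugation by $G^0$, which acts trivially on $K$. If $L$ does not fix $\chi$, then some $x_i$ and the corresponding $x_i'$ do not fix it. The $H$-moves with entries in $K$ then force $\phi_\chi$ to vanish at both data, by Lemma \ref{lem:fox}.

Suppose that $L$ fixes $\chi$, and put $J:=H\rtimes L$. By (F4), $\chi$ has finite order $n$ on $K\cap\overline{[J,J]}$. So $\chi^n$ extends to a continuous character of $J$, which restricts to an $L$-invariant character $\psi$ of $H$. On data with $y\in L^{2g}$, the function
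\[
\phi_\chi(y,l)^n\,\psi(l)^{-1}
\]
is invariant under $H$-moves and under multiplication of $l$ by $K$. It therefore descends to a continuous function on $R_g(L/\tau(H))$. By Steps 1 and 2 and Proposition \ref{prop:constant}, it is constant on $\mathcal U$.

Finally, extend $\psi$ to $H\rtimes\tilde G$ by making it trivial on $\tilde G$. This extension kills $P$, so $\psi(k)=1$ for all $(v,k)\in\mathcal U$. Hence $\phi_\chi^n$ is constant on the connected space $\mathcal U$, and so is $\phi_\chi$.
\end{proof}

For connected $G$, Lemma \ref{lem:trivial} makes the answer a single formula.

\begin{cor}\label{cor:connected}
Let $G$ and $H$ be compact, with $G$ connected. In every positive genus, each continuous invariant is a function of the element
\[
w(\tilde x)^{-1}h\in\ker(H^+\to G)
\]
of an abelian group, where $\tilde x$ is any lift of $x$ to $\tilde G$. Distinct values of this element are separated by continuous invariants.
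\end{cor}

\section{Examples, monopoles, and limitations}\label{sec:ex}

We close with two families for which the holonomy class sees more than the reduced group, followed by examples showing that our hypotheses cannot simply be dropped.

\subsection{Magnetic flux through a surface of any genus}

Let $G$ be connected, let $N\le\pi_1(G)$, and let $\tilde G_N\to G$ be the corresponding covering 2-group. Consider the path-curvature 2-functor \cite[\S4.1]{Pa} of a principal $G$-bundle with connection, whose transport functor is $\mathrm{tra}$. Trivialize the fibre over the base point of a marked surface. Then (\ref{eq:flux}) becomes
\[
w(\tilde x)^{-1}\,\big[s\mapsto\mathrm{tra}\big(f\circ D(\,\cdot\,,s)\big)\big]_N\in\pi_1(G)/N,
\]
where $\tilde x_i\in\tilde G_N$ lifts the ordinary holonomy along $f\circ\gamma_i$. For spheres this is Parzygnat's magnetic flux. For flat connections it is the familiar lifted product of commutators. Lemma \ref{lem:trivial} shows that it is the complete invariant of the holonomy data in every genus. The reduced group is trivial whenever $G$ is semisimple.

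\subsection{$SU(n)$-gerbes}

Let $H=SU(n)$ and $G=\mathrm{Aut}(H)$, with $n\ge3$. Then $K=\Z/n$, and $Q=\Z/2$ acts by inversion. Complex conjugation splits $G\to Q$, so the first map in (\ref{eq:seq}) vanishes. The two subgroups of $Q$ give
\[
\cH(\fG)=(\Z/n)/\{\pm1\}\ \sqcup\ \Z/\gcd(n,2).
\]
The first part consists of the $\alpha$-conjugacy classes seen by spheres. The second occurs only in positive genus. The reduced group is again trivial.

\subsection{The hypotheses on genus and compactness}

\begin{prop}\label{prop:sharp}
For every $g\ge2$ there is a crossed module with $H=\{e\}$ and $|G|=3\cdot13^{2g-2}$ for which $\cl$ is not injective in genus $g$, and the Wilson surfaces do not span the invariants.
\end{prop}

\begin{proof}
Let $k$ be the field with $13$ elements, $A:=k^{2g-2}$, and $G:=A\rtimes\Z/3$, where the generator acts by the cube root of unity $3\in k$. Then $H_2(G)=(\bigwedge^2A)_{\Z/3}=0$, so all epimorphisms $\pi_1(\Sigma_g)\to G$ have the same holonomy class. By Theorem \ref{thm:stable}, Wilson surfaces do not separate them. We exhibit two that are inequivalent.

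Fix an epimorphism $\epsilon:\pi_1(\Sigma_g)\to\Z/3$. The twisted cohomology $H^1(\Sigma_g;k_\epsilon)$ has dimension $2g-2$. Cocycles representing an ordered basis define a homomorphism to $G$ that lifts $\epsilon$. It is surjective, since otherwise a nontrivial linear combination of the cocycles would factor through $\Z/3$ and be a coboundary. If two such epimorphisms are equivalent, their bases differ by $3^j\varphi^*$ for an automorphism $\varphi$ of $\pi_1(\Sigma_g)$ that preserves $\epsilon$.

Let $\omega$ be a primitive complex cube root of unity, and view $k$ as the quotient of $\Z[\omega]$ in which $\omega=3$. We have $H^0(\Sigma_g;k_\epsilon)=0$ and $H^2(\Sigma_g;\Z[\omega]_\epsilon)=\Z/3$. Hence $H^1(\Sigma_g;k_\epsilon)$ is the reduction of the free module $H^1(\Sigma_g;\Z[\omega]_\epsilon)/\text{torsion}$. So $\det\varphi^*$ is the reduction of a unit of $\Z[\omega]$, and $\det(3^j\varphi^*)$ is a sixth root of unity. Since $2$ has order $12$ in $k^\times$, doubling one basis vector gives an inequivalent epimorphism.
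\end{proof}

\begin{rmk}
Compactness cannot be omitted from Theorem \ref{thm:PW} in any genus $g\ge2$. Take $H=\{e\}$ and $G=PSL_2(\R)$. Central extensions of its Lie algebra split, so all Wilson surfaces are locally constant. The function that equals the length of the shortest closed geodesic on the Fuchsian components, and zero elsewhere, is a continuous invariant that is not locally constant.
\end{rmk}

\section*{Index of notation}

\begin{center}
\begin{tabular}{c|c|c}
\hline
Notation & Description & Location\\
\hline
$X_g(\fG)$, $\cM_g(\fG)$ & holonomy data and their equivalence classes & Def.\ \ref{defn:data}\\
$H_2(\fG)$ & Schur multiplier of a crossed module & Eqn.\ (\ref{eq:hopf})\\
$\cl$, $\cH(\fG)$ & holonomy class and its target & Def.\ \ref{defn:class}\\
$W$ & Wilson surface of a 2-character & Def.\ \ref{defn:W}\\
$\fG^+$ & covering enlargement & Def.\ \ref{defn:plus}
\end{tabular}
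\end{center}

\end{document}
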